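\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate,etoolbox}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\AtEndEnvironment{remark}{\null\hfill$\Diamond$}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A short proof that many $p$-groups are $J$-groups]{The functional equation $f(xk)=xf(x)$:\\ a short proof that many $p$-groups are $J$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G$ is a $J$-group if $f(xk)=xf(x)$ holds identically for some $k\in G$ and some $f\colon G\to G$. Bernhardt, Boykett, Devillers, Flake and Glasby showed that a finite $p$-group of odd order and class $c$ is a $J$-group if $p^2>2c-1$, if $c\le6$, or if it is power-closed, and they exhibited suitable elements $k$. We give short proofs of these theorems in their full form. Commutator collection, and the computer calculation used for $c\le6$, are replaced by the identity $(T-1)^p=T^p-1$ for a linear operator in characteristic~$p$.
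\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The following property of groups first appeared in work of Boykett and Wendt~\cite{BW} on near-rings of automata, and received its present name in~\cite{BBDFG}.

\begin{definition}
An element $k$ of a group $G$ is a \emph{witness} if some function $f\colon G\to G$ satisfies
\begin{equation}\label{E:def}
  f(xk)=xf(x)\qquad\text{for all $x\in G$.}
\end{equation}
We write $\W(G)$ for the set of witnesses, and call $G$ a \emph{$J$-group} if $\W(G)\ne\emptyset$.
\end{definition}

Bernhardt, Boykett, Devillers, Flake and Glasby~\cite{BBDFG} showed that finite $J$-groups have odd order, and asked whether all nilpotent groups of odd order are $J$-groups. We do not settle this question. Our purpose is to give simpler proofs of their three main theorems, each of which answers it for a family of $p$-groups.

Throughout, $p$ is an odd prime and $p$-groups are finite. We write $\gamma_i(G)$ for the terms of the lower central series, $G'$ for $\gamma_2(G)$, and $G^m$ for the subgroup generated by the $m$-th powers. The set of elements of order $\exp(G)$ is denoted $\B(G)$; it is non-empty if $G$ is a $p$-group. A $p$-group is \emph{power-closed} if, for each of its sections $P$ and each $j\ge1$, every element of $P^{p^j}$ is a $p^j$-th power in $P$. Regular $p$-groups are examples.

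Let $G\ne1$ be a $p$-group of class $c$, and let $d$ be maximal with $\exp(\gamma_d(G))=\exp(G)$. The three theorems are \cite[Theorems~4.6, 4.10 and~4.15]{BBDFG}, and appear below as Theorems~\ref{T:large}, \ref{T:six} and~\ref{T:closed}. They say that $\B(G)\subseteq\W(G)$ if $p>2c-1$, and that $\B(\gamma_d(G))\subseteq\W(G)$ if $p^2>2c-1$, if $d\ge c-5$, or if $G$ is power-closed.

Section~\ref{S2} reduces the problem to the vanishing of a word $w_n(x,k)$. Section~\ref{S3} proves two congruences for this word, and Section~\ref{S4} deduces the theorems. The only non-elementary result quoted in these proofs is the classical description of the dimension subgroups of a $p$-group.

We now compare the proofs with earlier work. In~\cite{BBDFG}, the first two theorems rest on an adaptation of Hall's collection process~\cite{Hall} to $w_n$. The second also needs a computer-generated table of exponents for $23$ basic commutators, in which one column turns out to be divisible by~$3$. Here $w_n$ is obtained from the $n$-th power of a single linear operator. This gives the first theorem in a few lines, and for the second the only calculation is the quadratic part of a word with six letters. The method also improves the bound on the class when $p\ge5$, see Remark~\ref{R:binom}. The weighting called \emph{load} is taken from~\cite{BBDFG}, and the use of power series and modular group algebras to study words goes back to Magnus~\cite{Magnus} and Zassenhaus~\cite{Z}.

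For power-closed groups we keep the plan of~\cite{BBDFG}: we factor out the same kind of normal subgroup, and use the same theorem of Mann~\cite{Mann}, for which we include a short proof. The gain is that the lifting lemma \cite[Lemma~3.6]{BBDFG} shrinks to one displayed line, and that $d$ need not be tracked through the induction. The other work on $J$-groups known to us, by Dahmen~\cite{Dahmen}, concerns topological groups.

\section{Witnesses}\label{S2}

For group elements $x,k$ and $m\ge0$ set
\[
  w_m(x,k)=xk^{m-1}\cdot xk^{m-2}\cdots xk\cdot x,
\]
so that $w_0=1$. Splitting the product in two gives
\begin{equation}\label{E:split}
  w_{l+m}(x,k)=w_l(xk^m,k)\,w_m(x,k).
\end{equation}
We recall the criterion \cite[Lemma~2.3]{BBDFG}, with its proof.

\begin{lemma}\label{L:witness}
An element $k\in G$ of finite order $n$ is a witness if and only if $w_n(x,k)=1$ for all $x\in G$.
\end{lemma}

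\begin{proof}
Iterating~\eqref{E:def} gives $f(x)=f(xk^n)=w_n(x,k)f(x)$, so the condition is necessary. Conversely, if it holds, then $w_m(s,k)$ depends only on $s$ and on $m$ modulo $n$, by~\eqref{E:split}. We may therefore define $f(sk^m)=w_m(s,k)$, where $m\ge0$ and $s$ runs over a left transversal for $\langle k\rangle$. Then~\eqref{E:def} is the case $l=1$ of~\eqref{E:split}.
\end{proof}

\section{Power series and dimension subgroups}\label{S3}

Let $A$ be the ring of formal power series over $\F_p$ in non-commuting variables $X$ and $Y$, and let $I^m$ be the ideal of series whose monomials all have degree at least $m$. Put
\[
  a=1+X,\qquad b=1+Y,\qquad W_m=w_m(a,b).
\]
The substitution $X\mapsto X+aY$, $Y\mapsto Y$ is a ring endomorphism $\varphi$ of $A$ with $\varphi(a)=ab$ and $\varphi(b)=b$. Define an $\F_p$-linear operator $T$ on $A$ by $T(r)=\varphi(r)a$. As $\varphi(W_m)a=W_{m+1}$, induction gives
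\begin{equation}\label{E:T}
  T^m(r)=\varphi^m(r)\,W_m,\qquad\text{and in particular}\qquad T^m(1)=W_m.
\end{equation}
We shall use the fact that $(L-1)^q=L^q-1$ for every linear operator $L$ on $A$ and every power $q$ of $p$.

\begin{lemma}\label{L:load}
If $n$ is a power of $p$, then $W_n\equiv1\pmod{I^{(n+1)/2}}$.
\end{lemma}

\begin{proof}
The \emph{load} of a monomial is its weight when $X$ has weight $1$ and $Y$ has weight~$2$. Let $A_m$ consist of the series whose monomials all have load at least $m$, and let $r\in A_m$. Since $\varphi$ fixes $Y$ and adds to $X$ only terms of larger load, we have $\varphi(r)-r\in A_{m+1}$. Hence
\[
  (T-1)(r)=(\varphi(r)-r)a+rX\in A_{m+1}.
\]
It follows that $W_n-1=(T^n-1)(1)=(T-1)^n(1)$ lies in $A_n$. A monomial of load at least $n$ has degree at least $n/2$, and $n$ is odd.
\end{proof}

For $p=3$ we need the leading term as well. We say that an operator \emph{raises degree by~$t$} if it maps $I^m$ into $I^{m+t}$ for all $m\ge0$.

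\begin{lemma}\label{L:three}
Let $p=3$ and $g=aba^{-1}b^{-1}$. If $q\ge1$ is a power of $3$, then $W_{3q}\equiv g^q\pmod{I^{2q+1}}$.
\end{lemma}

\begin{proof}
Expanding $W_3=abbaba$ modulo $I^3$ gives
\[
  W_3\equiv1+3X+3Y+3X^2+3Y^2+4XY+5YX=1+XY-YX\equiv g,
\]
because $g-1=(XY-YX)a^{-1}b^{-1}$. Moreover $\varphi^3(X)=ab^3-1=X+aY^3$, so $\varphi^3-1$ raises degree by $2$. Define $S(r)=\varphi^3(r)g$ and $E=T^3-S$. By~\eqref{E:T},
\[
  (S-1)(r)=(\varphi^3(r)-r)g+r(g-1)\qquad\text{and}\qquad E(r)=\varphi^3(r)(W_3-g).
\]
Thus $S-1$ raises degree by $2$, and $E$ raises degree by $3$. Now
\[
  T^{3q}-S^q=(T^3-1)^q-(S-1)^q=\bigl((S-1)+E\bigr)^q-(S-1)^q
\]
is a sum of products of $q$ operators, each equal to $S-1$ or $E$, and at least one equal to $E$. It therefore raises degree by $2q+1$. Apply it to $1$. We have $T^{3q}(1)=W_{3q}$, and $S^q(1)=g^q$ since $\varphi(g)=(ab)b(ab)^{-1}b^{-1}=g$.
\end{proof}

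To pass from $A$ to a $p$-group, we use the theorem of Jennings~\cite{Jennings} in the form given by Lazard~\cite{Lazard}; see \cite[Chapters~11 and~12]{DDMS}.

\begin{theorem}[Jennings, Lazard]\label{T:JL}
Let $H$ be a $p$-group and $\Delta$ the augmentation ideal of $\F_pH$. Then $\Delta$ is nilpotent, and for $m\ge1$ the dimension subgroup $D_m(H)=H\cap(1+\Delta^m)$ is given by
\begin{equation}\label{E:JL}
  D_m(H)=\prod_{ip^j\ge m}\gamma_i(H)^{p^j}\qquad(i\ge1,\ j\ge0).
\end{equation}
\end{theorem}

\begin{corollary}\label{C:words}
Let $x,k$ be elements of a $p$-group $H$, and let $n\ge p$ be a power of $p$.
\begin{enumerate}[{\rm (a)}]
\item We have $w_n(x,k)\in D_{(n+1)/2}(H)$.
\item If $p=3$, then $w_n(x,k)\equiv(xkx^{-1}k^{-1})^{n/3}\pmod{D_{2n/3+1}(H)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
As $\Delta$ is nilpotent, substituting $x-1$ for $X$ and $k-1$ for $Y$ defines a ring homomorphism $A\to\F_pH$. It maps $a$ to $x$, $b$ to $k$, and $I^m$ into $\Delta^m$. Apply it to Lemmas~\ref{L:load} and~\ref{L:three}.
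\end{proof}

\section{Three families of \texorpdfstring{$J$}{J}-groups}\label{S4}

In this section $G\ne1$ is a $p$-group of class $c$ and exponent $n$, and $d$ is the largest integer with $\exp(\gamma_d(G))=n$. The elements of $\B(G)$ and of $\B(\gamma_d(G))$ have order $n$, so by Lemma~\ref{L:witness} our task is to show that $w_n(x,k)=1$. We shall work in subgroups $H$ satisfying
\begin{equation}\label{E:star}
  H^n=1\qquad\text{and}\qquad (H')^{n/p}=1.
\end{equation}

\begin{lemma}\label{L:H}
Let $x\in G$, $k\in\gamma_d(G)$ and $H=\langle x,k\rangle$.
\begin{enumerate}[{\rm (a)}]
\item The group $H$ satisfies~\eqref{E:star} and has class at most $c-d+1$.
\item If $m>n/p$ and $m>(c-d+1)n/p^2$, then $D_m(H)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)~Since $k$ is central modulo $\gamma_{d+1}(G)$, we have $H'\le\gamma_{d+1}(G)$, and hence $\gamma_i(H)\le\gamma_{d+i-1}(G)$ for $i\ge2$. By the choice of $d$, the exponent of $\gamma_{d+1}(G)$ divides $n/p$.

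(b)~Consider a factor $\gamma_i(H)^{p^j}$ with $ip^j\ge m$. If $p^j\ge n$, it is trivial. If $p^j=n/p$, then $i\ge2$, and it is trivial by~\eqref{E:star}. If $p^j\le n/p^2$, then $i>c-d+1$, so $\gamma_i(H)=1$.
\end{proof}

\subsection{Large primes}

Here Corollary~\ref{C:words}(a) suffices.

\begin{theorem}\label{T:large}
\begin{enumerate}[{\rm (a)}]
\item If $p>2c-1$, then $\B(G)\subseteq\W(G)$.
\item If $p^2>2c-1$, then $\B(\gamma_d(G))\subseteq\W(G)$.
\end{enumerate}
In both cases $G$ is a $J$-group.
\end{theorem}

\begin{proof}
Put $m=(n+1)/2$.

(a)~If $ip^j\ge m$, then either $p^j\ge n$ or $i>p/2\ge c$. Hence $D_m(G)=1$ by~\eqref{E:JL}, and $w_n(x,k)=1$ for all $x,k\in G$ by Corollary~\ref{C:words}(a).

(b)~Let $x\in G$, $k\in\B(\gamma_d(G))$ and $H=\langle x,k\rangle$. As $m>n/2\ge cn/p^2$ and $m>n/p$, Lemma~\ref{L:H}(b) gives $D_m(H)=1$. Again $w_n(x,k)=1$.
\end{proof}

\begin{remark}
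The result on powerful groups, \cite[Theorem~4.13]{BBDFG}, follows in the same way. If $G$ is powerful, then $\gamma_i(G)^{p^j}\le G^{p^{i+j-1}}$, see \cite[Chapter~2]{DDMS}. Write $n=p^e$. The inequality $2ip^j>p^e$ forces $i+j-1\ge e$, so $D_{(n+1)/2}(G)=1$ and $\B(G)\subseteq\W(G)$.
\end{remark}

\subsection{Small class}

The next theorem applies in particular whenever $c\le6$.

\begin{theorem}\label{T:six}
If $d\ge c-5$, then $\B(\gamma_d(G))\subseteq\W(G)$, and $G$ is a $J$-group.
\end{theorem}

\begin{proof}
Let $x\in G$, $k\in\B(\gamma_d(G))$ and $H=\langle x,k\rangle$. By Lemma~\ref{L:H}(b), $D_m(H)=1$ whenever $m$ exceeds both $n/p$ and $6n/p^2$. If $p\ge5$, we take $m=(n+1)/2$, and Corollary~\ref{C:words}(a) gives $w_n(x,k)=1$. If $p=3$, we take $m=2n/3+1$, and Corollary~\ref{C:words}(b) gives
\[
  w_n(x,k)=(xkx^{-1}k^{-1})^{n/3}\in(H')^{n/3}=1.\qedhere
\]
\end{proof}

\begin{remark}\label{R:binom}
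The number $6$ is the value at $p=3$ of $\binom{p+1}{2}$. In fact $\B(\gamma_d(G))\subseteq\W(G)$ whenever $c-d+1\le\binom{p+1}{2}$, which contains both Theorem~\ref{T:large}(b) and Theorem~\ref{T:six}.

To see this for $p\ge5$, put $h=(p+1)/2$ and $q=n/p$, and write $W_p=a^pb^{\binom p2}g$, where $g$ lies in the derived subgroup of $\langle a,b\rangle$. Then $g\equiv W_p\pmod{I^p}$, so $g\equiv1\pmod{I^h}$ by Lemma~\ref{L:load}. Let $S(r)=rg$. The operator $S-1$ raises degree by $h$, and $T^p-S$, which maps $r$ to $(\varphi^p(r)-r)W_p+r(W_p-g)$, raises degree by $p-1\ge h+1$. Expanding $(T^p-1)^q$ as in Lemma~\ref{L:three} gives $W_n\equiv g^q\pmod{I^{hq+1}}$. With $H$ as above, $w_n(x,k)$ therefore lies in $(H')^qD_{hq+1}(H)$, which is trivial by Lemma~\ref{L:H}.
\end{remark}

\subsection{Power-closed groups}

The following lemma is due to Mann~\cite[Theorem~13]{Mann}, and is quoted without proof in~\cite{BBDFG}. We prove it to keep the paper self-contained.

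\begin{lemma}[Mann]\label{L:Mann}
If $N$ is a normal subgroup of a power-closed $p$-group $P$ and $N^p=1$, then $P^p$ centralizes $N$.
\end{lemma}

\begin{proof}
We must show that $g^p$ centralizes $N$ for each $g\in P$, so we may assume that $P=\langle g\rangle N$. We claim that $U=P^p$ is then cyclic.

Our hypotheses, including that $P/N$ is cyclic, pass to subgroups and quotients. Let $P$ be a counterexample to the claim of least order. Some normal subgroup of $P$ contains the Frattini subgroup of $U$ and has index $p^2$ in $U$, so minimality gives $U\cong C_p\times C_p$. Thus $U=\langle s^p,t^p\rangle$ for some $s,t\in P$, and minimality gives $P=\langle s,t\rangle$. Hence $P$ is the union of its $p+1$ maximal subgroups $M$, and $|M^p|\le p$ for each, again by minimality. One of them is $UN$. As $|U|=p^2$, the subgroup $[N,U]$ is central of order at most $p$, so $(uv)^p=u^pv^p[v,u]^{\binom p2}=1$ for $u\in U$ and $v\in N$. The $p$-th powers in $P$ are therefore covered by $p$ subgroups of order at most $p$, and cannot fill $U$. This contradiction proves the claim.

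If $g^p\in N$, then $U\le N$, so $U$ has order at most $p$ and is central. Otherwise let $v\in N$. Then $(gv)^p$ generates the non-trivial quotient $U/(U\cap N)$ of the cyclic $p$-group $U$, and so generates $U$. Hence $g^p$ commutes with $gv$, and therefore with $v$.
\end{proof}

\begin{theorem}\label{T:closed}
If $G$ is power-closed, then $\B(\gamma_d(G))\subseteq\W(G)$, and $G$ is a $J$-group.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:H}(a) it suffices to prove the following, for each power $n\ge p$ of $p$: if a power-closed $p$-group $H$ satisfies~\eqref{E:star}, then $w_n(x,k)=1$ for all $x,k\in H$. We use induction on $n$. If $n=p$, then $H$ is abelian and $w_p(x,k)=x^pk^{\binom p2}=1$.

Let $n=pm$ with $m\ge p$, and put $U=H^m$, $V=(H')^{m/p}$ and $N=UV$. As $H$ is power-closed, \eqref{E:star} gives $U^p=V^p=1$. By Lemma~\ref{L:Mann}, the subgroup $U\le H^p$ centralizes both $U$ and $V$. Thus $U$ is central in $N$, and $N^p=1$. The quotient $H/N$ satisfies~\eqref{E:star} with $m$ in place of $n$, so $w=w_m(x,k)$ lies in $N$ by induction.

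Let $z=k^m\in U$. In the word $w_m(xz^j,k)$, move the $m$ factors $z^j$ to the right. Since $U$ is abelian and normal, we obtain $w_m(xz^j,k)=wy^j$, where $y\in U$ is a product of $m$ conjugates of $z$ and does not depend on $j$. Repeated use of~\eqref{E:split} now gives
\[
  w_n(x,k)=w_m(xz^{p-1},k)\cdots w_m(xz,k)\,w_m(x,k)=w^py^{\binom p2}=1.\qedhere
\]
\end{proof}

Finally, we recover the consequences for nilpotent groups.

\begin{corollary}
A finite nilpotent group of odd order is a $J$-group if, for each prime $p$, its Sylow $p$-subgroup is power-closed, or has class $c$ with $c\le6$ or $p^2>2c-1$.
\end{corollary}

\begin{proof}
The group is the direct product of its Sylow subgroups, and~\eqref{E:def} can be solved in each factor by Theorems~\ref{T:large}, \ref{T:six} and~\ref{T:closed}. Define $k$ and $f$ componentwise.
\end{proof}

\end{document}
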